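# OPTIMAL CROSSOVER AND BLOCK DESIGNS FOR SIMULTANEOUS CONFIDENCE INTERVALS WITH A CONTROL TREATMENT

Claude

*Autonomous unpublished manuscript*

This paper studies designs for comparing $t$ test treatments with a control when a design is judged by the simultaneous confidence intervals that it produces. We prove that, in any normal linear model, the inverse squared allowance of such intervals is a concave function of the information matrix. For two-sided intervals this holds at every confidence level. For one-sided intervals it holds at every level of at least $0.7$ when the variance is known, and of at least $0.8$ when it is estimated. The one-sided result rests on a new inequality for Gaussian probabilities of convex sets without symmetry. Consequently the symmetrization and equivalence theorems of optimal design apply to Dunnett's intervals. We use them to obtain block and crossover designs which are optimal in the entire class of competing designs.

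**1. Introduction.** Experiments which compare $t$ test treatments with a control are commonly analyzed by the simultaneous confidence intervals of Dunnett (1955). They are usually planned by the A- or the MV-criterion, and neither takes account of the correlations among the estimated comparisons. For block designs this theory goes back to Majumdar and Notz (1983) and is surveyed by Hedayat, Jacroux and Majumdar (1988). For crossover designs see Majumdar (1988), Yang and Stufken (2008), Hedayat and Zheng (2010), and in particular Hedayat and Yang (2005), who proved that certain totally balanced designs are A- and MV-optimal in a large subclass.

Bechhofer and Tamhane (1981, 1983, 1988) argued that the design should instead maximize the joint confidence coefficient. They restricted the search to balanced treatment incomplete block (BTIB) designs, which are symmetric in the test treatments. Majumdar (1996) related the admissible designs of this kind to A-optimal ones, and Spurrier and Nizam (1990) studied the average length of the intervals in the one-way layout. Liski, Luoma and Zaigraev (1999) considered the probability that the estimation error lies in a ball. As far as we know, no general theorem shows that an asymmetric design cannot do better than the symmetric ones. For the A-criterion this follows from convexity, and no corresponding property has been available for the confidence coefficient.

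Our main purpose is to supply that property. We show that the information matrices which attain a given joint confidence coefficient form a convex set. The result covers every linear model, every finite family of contrasts, one- and two-sided intervals, and known or estimated variance, at all confidence levels in ordinary use. For one-sided intervals a restriction on the level is unavoidable, since the statement is false just below $1/2$.

The closest earlier result in probability is the strong (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey (2004) for centrally symmetric convex sets. Together with Anderson's (1955) theorem it yields our two-sided inequality for fixed allowances and known variance. Milman, Nakamura and Tsuji (2026) allow both the set and the covariance matrix to vary. We therefore claim no novelty for the two-sided case as a Gaussian inequality. The (B)-theorem fails without symmetry [Nayar and Tkocz (2013)], and its recent extensions replace symmetry by some form of centering [Milman, Nakamura and Tsuji (2026), Paouris and Pathak (2026)]. The region defined by one-sided intervals is neither symmetric nor centered. Our new observation is that a large probability can take the place of both.

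Section 2 gives the model and the criterion. Section 3 contains two lemmas, and Section 4 the main results. Optimal block and crossover designs are derived in Section 5. Section 6 discusses the limits of the results, and the Appendix collects four propositions.

**2. Model of response and the criterion.** The control is labeled $0$ and the test treatments $1,\dots,t$, where $t\ge2$. Let $\Omega_{t+1,n,p}$ be the class of all crossover designs with $n$ units and $p\ge2$ periods. We use the carryover model

$$Y_{dku}=\mu+\alpha_k+\beta_u+\tau_{d(k,u)}+\rho_{d(k-1,u)}+e_{ku},\tag{2.1}$$

with no carryover in the first period and independent $N(0,\sigma^2)$ errors. The model for block designs is (2.1) without the terms $\alpha$ and $\rho$. Let $M_d$ be the information matrix for $\theta=(\tau_1-\tau_0,\dots,\tau_t-\tau_0)'$. Matrix inequalities refer to the Loewner order.

Sections 3 and 4 use only the following facts. If $M=M_d$ is nonsingular, then $X=(\hat\theta-\theta)/\sigma$ is $N(0,M^{-1})$ and is independent of $S=\hat\sigma/\sigma$, where $\nu S^2$ is $\chi^2_\nu$. Known variance corresponds to $\nu=\infty$ and $S=1$. We hold $\nu$ fixed when comparing designs. It is the same for all designs of a given size in which all treatment, carryover and period contrasts of the model are estimable.

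Let $a_1,\dots,a_m$ be nonzero vectors spanning $\mathbb R^t$, and let $\delta\in(0,\infty)^m$ be a vector of *allowances*. The one-sided statements $a_j'\theta\ge a_j'\hat\theta-\delta_j\hat\sigma$ have joint confidence coefficient

$$P(\delta,M)=\Pr\{a_j'X\le\delta_jS,\ j=1,\dots,m\}.$$

For two-sided intervals $a_j'X$ is replaced by $|a_j'X|$. Dunnett's intervals arise from the unit vectors, and Tukey's from all pairwise comparisons of the $t+1$ treatments.

We always assume that the confidence level $\gamma<1$ satisfies one of the following conditions:

(L1) the intervals are two-sided, $1\le\nu\le\infty$ and $\gamma>0$;

(L2) the intervals are one-sided, $\nu=\infty$ and $\gamma\ge0.7$;

(L3) the intervals are one-sided, $2\le\nu<\infty$ and $\gamma\ge0.8$.

Let $c(M)>0$ be the common allowance for which $P(c(M)\mathbf 1,M)=\gamma$, and put

$$\phi(M)=c(M)^{-2},$$

with $\phi(M)=0$ for singular $M$. A design is *optimal* if it maximizes $\phi(M_d)$. It then has the shortest intervals of common length at level $\gamma$, and no competitor has a larger confidence coefficient at the same allowance. We have

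$$P(c\mathbf 1,M)=P(\mathbf 1,c^2M),\qquad \phi(\lambda M)=\lambda\phi(M),\tag{2.2}$$

so ratios of $\phi$ are efficiencies in the usual sense.

**3. Preliminary lemmas.** The first lemma reduces concavity to a condition on two moments. Its proof follows the $L^2$ method of Cordero-Erausquin, Fradelizi and Maurey (2004), retaining the term which symmetry would remove; compare Kolesnikov and Livshyts (2021).

We use three standard facts about a probability density proportional to $e^{-U}$ on $\mathbb R^t$, with $U$ smooth and $\nabla^2U\ge I$. Put $\mathcal Lh=\Delta h-\nabla U\cdot\nabla h$.

(a) $\operatorname{Var}h\le E|\nabla h|^2$ [Brascamp and Lieb (1976)].

(b) For smooth $h$ of compact support, $E(\mathcal Lh)^2=E\|\nabla^2h\|^2+E[\nabla h'\,\nabla^2U\,\nabla h]$, where $\|\cdot\|$ is the Frobenius norm.

(c) These functions $\mathcal Lh$ are dense among the square integrable functions with mean zero.

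For (b) and (c) see Cordero-Erausquin, Fradelizi and Maurey (2004). Below, $Z$ is $N(0,I_t)$.

LEMMA 1. *Let $W:\mathbb R^t\times\mathbb R\to[0,\infty]$ be convex and lower semicontinuous, and let $M_s=M_0+sH$ be positive definite for $s$ in an open interval. Put*

$$w_s(z)=\exp\{-W(M_s^{-1/2}z,s)\},\qquad \Pi(s)=Ew_s(Z),$$

*and suppose that $\Pi$ is positive and continuous. Let $\bar z_s$ and $\Sigma_s$ be the mean and the covariance matrix of the density proportional to $w_s(z)e^{-|z|^2/2}$. If*

$$\Sigma_s+2\bar z_s\bar z_s'\le I\tag{3.1}$$

*throughout the interval, then $\log\Pi$ is concave there.*

PROOF. Suppose first that $W$ is finite and smooth, with bounded second derivatives. Put $H_s=M_s^{-1/2}HM_s^{-1/2}$. Without assuming (3.1), we show that

$$(\log\Pi)''(s)\le e(s):=\tfrac12\operatorname{Tr}\{H_s(\Sigma_s+2\bar z_s\bar z_s'-I)H_s\}.\tag{3.2}$$

After a shift of $s$ and a linear change of $x$, we may take $s=0$ and $M_0=I$. We have

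$$\Pi(s)=(2\pi)^{-t/2}\det(I+sH)^{1/2}\int\exp\{-W(x,s)-x'(I+sH)x/2\}\,dx .$$

Let $E$ now refer to the density proportional to $e^{-U}$, where $U=W(x,0)+|x|^2/2$. Let dots denote derivatives in $s$ at $0$, and put $\psi=\dot W+x'Hx/2$. Then

$$(\log\Pi)''(0)=-\tfrac12\operatorname{Tr}H^2-E\ddot W+\operatorname{Var}\psi.\tag{3.3}$$

By (c), $\operatorname{Var}\psi$ is the supremum over $h$ of $-2E\psi\mathcal Lh-E(\mathcal Lh)^2$. Write $g=\nabla h$ and $\bar g=Eg$. By (b) and integration by parts, this expression equals

$$E[2\nabla\dot W\cdot g-g'(\nabla^2W)g]+2E[Hx\cdot g]-E|g|^2-E\|\nabla^2h\|^2 .$$

Convexity of $W$ in the direction $(-g,1)$ bounds the first term by $E\ddot W$. Applying (a) to each coordinate of $g$ gives $E\|\nabla^2h\|^2\ge E|g-\bar g|^2$. The last three terms are therefore at most

$$\{2H\bar z_0\cdot\bar g-|\bar g|^2\}+2E\{H(x-\bar z_0)\cdot(g-\bar g)-|g-\bar g|^2\}\le|H\bar z_0|^2+\tfrac12\operatorname{Tr}(H\Sigma_0H).$$

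Substitution in (3.3) proves (3.2).

For general $W$, the envelopes $\inf_{v'}\{W(v')+l|v-v'|^2\}$ are convex, have Lipschitz gradients, and increase to $W$ as $l\to\infty$. Mollifying them gives functions $W_l$ of the kind just treated, with $0\le W_l\le W+1$ and $W_l\to W$ pointwise. By dominated convergence, $\Pi_l\to\Pi$ and $e_l\to e$. The $e_l$ are uniformly bounded on compact subintervals, because $\Pi_l\ge\exp(-1)\Pi$. Integrating (3.2) for $W_l$ and passing to the limit, we obtain

$$\log\Pi(s+\varepsilon)+\log\Pi(s-\varepsilon)-2\log\Pi(s)\le\int_{-\varepsilon}^{\varepsilon}(\varepsilon-|v|)\,e(s+v)\,dv .$$

Under (3.1) the right-hand side is nonpositive. □

Define $\varrho(x)=\max\{0,\ a_1'x/\delta_1,\dots,a_m'x/\delta_m\}$, with absolute values in the two-sided case. Then $\varrho$ is convex and $P(\delta,M)=\Pr\{\varrho(X)\le S\}$. Put

$$w(z)=\Pr\{S\ge\varrho(M^{-1/2}z)\}.$$

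This function is log-concave. It is the indicator of a convex set if $\nu=\infty$, and otherwise $S$ has a log-concave survival function.

LEMMA 2. *The mean $\bar z$ and the covariance matrix $\Sigma$ of the density proportional to $w(z)e^{-|z|^2/2}$ satisfy (3.1) in each of the following cases:*

(i) *the intervals are two-sided;*

(ii) *they are one-sided, $\nu=\infty$ and $P(\delta,M)\ge0.7$;*

(iii) *they are one-sided, $2\le\nu<\infty$ and $P(\delta,M)\ge0.8$.*

PROOF. Let $u(v)=Ew(Z+v)=E[w(Z)\exp(v'Z-|v|^2/2)]$. At $v=0$ we have

$$u=P(\delta,M),\qquad\nabla u=u\bar z,\qquad\nabla^2u=u(\Sigma+\bar z\bar z'-I).$$

Hence

$$\nabla^2(u^2)=2u^2(\Sigma+2\bar z\bar z'-I),\tag{3.4}$$

and (3.1) says exactly that $\nabla^2(u^2)\le0$ at the origin.

In case (i), $w$ is even, so $\bar z=0$. Also $u$ is log-concave by Prékopa's (1973) theorem, so $\Sigma-I=\nabla^2\log u\le0$.

Let $f$ and $\bar F$ be the density and the survival function of $N(0,1)$ in case (ii), and of $\chi_\nu$ in case (iii). By Proposition A.1, $u=\bar F(r)$ for a smooth convex function $r$. Thus

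$$\tfrac12\nabla^2(u^2)=-\bar F(r)f(r)\,\nabla^2r-\{f'(r)\bar F(r)-f(r)^2\}\,\nabla r\nabla r' .$$

At the origin the expression in braces is nonnegative by Proposition A.2. □

**4. Optimal designs for simultaneous confidence intervals.** We can now prove the main result.

THEOREM 1. *Assume (L1), (L2) or (L3). For every $\delta$, the set of positive definite matrices $M$ with $P(\delta,M)\ge\gamma$ is convex, and $\log P$ is concave on it. If $\nu=\infty$, then the set of pairs $(\delta,M)$ with $P(\delta,M)\ge\gamma$ is convex, and $\log P$ is jointly concave on it.*

PROOF. Let $(\delta_s,M_s)$, $0\le s\le1$, be a line segment, with $\delta_s$ constant if $\nu<\infty$. For $\nu=\infty$, let $W(x,s)$ be $0$ if $x$ satisfies the $m$ inequalities with allowances $\delta_s$, and $\infty$ otherwise. For $\nu<\infty$, let $W(x,s)=-\log\Pr\{S\ge\varrho(x)\}$. In both cases Lemma 1 applies, with $\Pi(s)=P(\delta_s,M_s)$.

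In the two-sided case, Lemma 2 shows that $\log P$ is concave on every segment, and the proof is complete.

In the one-sided case, let $\gamma_0$ be $0.7$ under (L2) and $0.8$ under (L3). The two lemmas show that $\log P$ is concave on every segment *along which* $P\ge\gamma_0$. It remains to show that $P\ge\gamma_0$ along a segment whenever this holds at its two ends.

For $\lambda\ge1$ put

$$g(\lambda)=\min_{0\le s\le1}P(\delta_s,\lambda M_s).$$

Since the allowances are positive, $P(\delta_s,\lambda M_s)$ is strictly increasing in $\lambda$ and tends to $1$ uniformly in $s$. The function $g$ is continuous. If $g(1)<\gamma_0$, then $g(\lambda)=\gamma_0$ for some $\lambda>1$. For this $\lambda$, $\log P$ is concave on the segment $(\delta_s,\lambda M_s)$, so its minimum is attained at an end. But $P>\gamma_0$ at both ends, a contradiction.

Thus $\{P\ge\gamma_0\}$ is convex and $\log P$ is concave on it. The same follows for every $\gamma\ge\gamma_0$. □

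The next theorem translates this into the language of design. Part (i) says that $\phi$ is an information function in the sense of Pukelsheim (1993).

THEOREM 2. *Assume (L1), (L2) or (L3).*

(i) *The criterion $\phi$ is continuous, concave and nondecreasing on the nonnegative definite matrices.*

(ii) *At a positive definite $M$, $\phi$ is differentiable and its gradient is a positive multiple of*

$$B(M)=M^{-1}-E[XX'\mid\text{all intervals with allowance }c(M)\text{ cover}].$$

*Such an $M$ maximizes $\phi$ over a convex set $\mathcal M$ containing it if and only if $\operatorname{Tr}\{B(M)N\}\le\operatorname{Tr}\{B(M)M\}$ for all $N\in\mathcal M$.*

(iii) *Let $G$ be a finite group of matrices whose transposes permute the $a_j$ transitively, up to sign in the two-sided case. Put $\bar M=|G|^{-1}\sum_{g\in G}g'Mg$. Then $\phi(\bar M)\ge\phi(M)$. Moreover, $P(\delta,M)\ge\gamma$ implies $c(\bar M)\le\max_j\delta_j$, and under (L1) or (L2) it implies*

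$$c(\bar M)\le m^{-1}(\delta_1+\dots+\delta_m).\tag{4.1}$$

PROOF. (i) By (2.2), $\{\phi\ge1\}=\{M:P(\mathbf 1,M)\ge\gamma\}$, which is convex. A positive function which is homogeneous of degree one and has this property is concave. Next, $c(M)$ is at least a fixed positive multiple of $\max_j(a_j'M^{-1}a_j)^{1/2}$. So $\phi(M)\to0$ when $M$ approaches a singular matrix, and continuity and concavity extend to the closed cone. Finally, $\phi(M+N)\ge\phi(M)+\phi(N)\ge\phi(M)$.

(ii) Put $c=c(M)$. Differentiation of the normal density shows that the gradient of $\log P(c\mathbf 1,\cdot)$ at $M$ is $B(M)/2$. The function $\lambda\mapsto\log P(c\mathbf 1,\lambda M)$ is concave and strictly increasing on $[1,\infty)$, so its derivative at $1$ is positive. The implicit function theorem gives the first assertion. The second is the first-order condition for a concave function.

(iii) The vector $g^{-1}X$ has information matrix $g'Mg$. Hence $P(\delta^g,g'Mg)=P(\delta,M)$, where $\delta^g$ is the corresponding permutation of $\delta$. In particular $\phi(g'Mg)=\phi(M)$, and (i) gives $\phi(\bar M)\ge\phi(M)$. If $P(\delta,M)\ge\gamma$, then $c(\bar M)\le c(M)\le\max_j\delta_j$.

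By transitivity the average of the $\delta^g$ is $\bar\delta\mathbf 1$, where $\bar\delta$ is the right-hand side of (4.1). For $\nu=\infty$, joint concavity gives $P(\bar\delta\mathbf 1,\bar M)\ge P(\delta,M)$, which proves (4.1). In the two-sided case this inequality holds for every $\delta$. Applying it to $S\delta$ and averaging over $S$ extends it to finite $\nu$. □

Thus a symmetric design which beats every averaged matrix $\bar M_d$ is optimal. It remains so when its competitors may use intervals of unequal lengths and the longest interval is compared. Under (L1) or (L2) the same is true for the average length.

Before returning to the control, we record what this means for the universally optimal designs of Kiefer (1975), such as balanced incomplete block designs and Latin squares.

COROLLARY 1. *Suppose that the information matrix of $d^*$ for all $t+1$ treatments is completely symmetric and has maximal trace in a class of connected designs.*

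(i) *At every level and for every $\nu$, $d^*$ minimizes the average length of simultaneous two-sided intervals for all pairwise comparisons.*

(ii) *Let $\sigma$ be known, and select the treatment with the largest estimate. Consider the least probability of correct selection when the best treatment exceeds all the others by at least a given amount [Bechhofer (1954)]. If this is at least $0.7$ for some design in the class, then $d^*$ maximizes it.*

PROOF. Let $G$ be induced by all permutations of the $t+1$ treatments. Then $M_{d^*}=\lambda\bar M_d$ with $\lambda\ge1$, and (i) follows from (4.1). In (ii), the probability is the least of $t+1$ one-sided confidence coefficients, one for each possible best treatment. By Theorem 1, the matrices for which all of them are at least $\gamma\ge0.7$ form a convex set. This set is invariant under $G$ and is closed under multiplication by $\lambda\ge1$. □

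**5. Optimal block and crossover designs for test treatments versus a control.** From now on the intervals are Dunnett's, and $\bar M_d$ is the average of $M_d$ over all permutations of the test treatments. It has an eigenvalue $x$ on the vectors orthogonal to $\mathbf 1$ and an eigenvalue $y$ on $\mathbf 1$. We write $\phi(x,y)$ for the criterion, and $\phi_x,\phi_y\ge0$ for its partial derivatives. By concavity and homogeneity, derivatives taken at any point with positive coordinates satisfy

$$\phi(x',y')\le\phi_xx'+\phi_yy'\quad\text{for all }x',y'\ge0,\tag{5.1}$$

with equality at that point.

Each optimality proof below bounds $\phi(\bar M_d)$. The conclusions therefore also hold for unequal allowances, in the sense explained after Theorem 2.

5.1. *Block designs.* Consider $b$ blocks of size $k$. Call a block *even* if the numbers $N_1,\dots,N_t$ of times that the test treatments occur in it differ by at most one. For an even block with $j$ controls put

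$$y_j=\frac{j(k-j)}{kt},\qquad x_j=\frac1{t-1}\left\{\sum_{i=1}^t\frac{N_i(k-N_i)}k-y_j\right\}.$$

The following is the analogue, for the criterion of Bechhofer and Tamhane, of the theorem of Majumdar and Notz (1983).

THEOREM 3. *Assume (L1), (L2) or (L3). A BTIB design with even blocks, $b_j$ of which contain $j$ controls, is optimal among all block designs if $(b_0,\dots,b_k)$ maximizes $\phi(\sum b_jx_j,\sum b_jy_j)$ over the nonnegative integers with sum $b$.*

*In particular, suppose that $x_j,y_j>0$ and that the derivatives at $(x_j,y_j)$ satisfy*

$$\phi_xx_l+\phi_yy_l\le\phi_xx_j+\phi_yy_j,\qquad l=0,\dots,k.\tag{5.2}$$

*Then every BTIB design with even blocks and $j$ controls in each block is optimal.*

PROOF. A block with $j$ controls and test frequencies $N=(N_1,\dots,N_t)'$ contributes $\operatorname{diag}(N)-NN'/k$ to $M_d$. It therefore contributes $y_j$ to $y$ and at most $x_j$ to $x$, with equality if it is even. Theorem 2 gives

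$$\phi(M_d)\le\phi(\bar M_d)\le\phi\Big(\sum b_jx_j,\sum b_jy_j\Big),$$

and both inequalities are equalities for a BTIB design with even blocks. The last assertion follows from (5.1). □

5.2. *The entire class of crossover designs.* For a sequence $\omega\in\{0,\dots,t\}^p$, let $T_\omega$ be its $p\times t$ incidence matrix for the test treatments, and let $z_\omega=\mathbf 1-T_\omega\mathbf 1$ indicate its control periods. Let $L$ be the $p\times p$ matrix with ones just below the diagonal and zeros elsewhere. Put $Q=I_p-J_p/p$ and $R=I_t-J_t/t$, where $J$ is a matrix of ones.

Following the method of Kushner (1997), for $\zeta,\eta\in\mathbb R$ and $\alpha\in\mathbb R^p$ define

$$q_{1\omega}(\zeta)=\frac{\|Q(I+\zeta L)T_\omega R\|^2}{t-1},\qquad q_{2\omega}(\eta,\alpha)=\frac{|Q\{(I+\eta L)z_\omega-\alpha\}|^2}{t}.$$

For a probability distribution $\pi$ on sequences put

$$x(\pi)=\min_\zeta\sum\pi_\omega q_{1\omega}(\zeta),\qquad y(\pi)=\min_{\eta,\alpha}\sum\pi_\omega q_{2\omega}(\eta,\alpha),$$

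and let $\phi^*=\max_\pi\phi(x(\pi),y(\pi))$. The maximum exists by upper semicontinuity.

THEOREM 4. *Assume (L1), (L2) or (L3), and let $t,p\ge2$ be arbitrary.*

(i) *Every $d\in\Omega_{t+1,n,p}$ satisfies $\phi(M_d)\le n\phi^*$. The value $\phi^*$ is attained by a $\pi$ which is invariant under relabeling of the test treatments. Rounding this $\pi$ gives exact designs of efficiency $1-O(1/n)$.*

(ii) *A distribution $\pi$ with $x(\pi),y(\pi)>0$ attains $\phi^*$ if and only if there are $\zeta,\eta,\alpha$ such that*

$$\phi_xq_{1\omega}(\zeta)+\phi_yq_{2\omega}(\eta,\alpha)\le\phi(x(\pi),y(\pi))\quad\text{for every }\omega,\tag{5.3}$$

*the derivatives being taken at $(x(\pi),y(\pi))$. For any $\zeta,\eta,\alpha$, the maximum over $\omega$ of the left-hand side is an upper bound for $\phi^*$.*

PROOF. (i) Let $\pi$ give the proportions of the sequences in $d$. Then

$$\theta'M_d\theta=n\min_{\rho\in\mathbb R^t,\ \alpha\in\mathbb R^p}\sum\pi_\omega|Q(T_\omega\theta+LT_\omega\rho-\alpha)|^2,\tag{5.4}$$

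since the carryover effect of the control can be absorbed in the period effects. Take $\rho=\zeta\theta$ and $\alpha=0$, and sum over an orthonormal basis of $\mathbf 1^\perp$. This shows that the eigenvalue $x$ of $\bar M_d$ is at most $nx(\pi)$. Taking $\theta=\mathbf 1$ and $\rho=\eta\mathbf 1$, and translating $\alpha$, shows that $y\le ny(\pi)$. Theorem 2 now gives the upper bound.

If $\pi$ is invariant, the quadratic form in (5.4) splits into a part in $(R\theta,R\rho)$ and a part in $(\mathbf 1'\theta,\mathbf 1'\rho,\alpha)$. Each block of the first part is a multiple of $R$. The choices just made therefore attain the minimum, and $M_d$ has eigenvalues $nx(\pi)$ and $ny(\pi)$.

Relabeling does not change $q_{1\omega}$ or $q_{2\omega}$, so a maximizer may be taken invariant. Let $\pi_{\min}$ be its least positive weight. Assign $\lfloor n\pi_\omega\rfloor\ge(n-1/\pi_{\min})\pi_\omega$ units to each $\omega$, and treat the remaining units arbitrarily. This design has $\phi(M_d)\ge(n-1/\pi_{\min})\phi^*$.

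(ii) Write $D_\omega$ for the left-hand side of (5.3). For any $\pi'$, (5.1) gives

$$\phi(x(\pi'),y(\pi'))\le\phi_xx(\pi')+\phi_yy(\pi')\le\sum\pi'_\omega D_\omega\le\max_\omega D_\omega .$$

This proves sufficiency and the last assertion.

Conversely, let $\pi$ be optimal. As $x(\cdot)$ and $y(\cdot)$ are concave and $\phi$ is nondecreasing, $\pi$ also maximizes

$$\phi_xx(\pi')+\phi_yy(\pi')=\min_{\zeta,\eta,\alpha}\sum\pi'_\omega D_\omega .$$

By the minimax theorem, $\inf_{\zeta,\eta,\alpha}\max_\omega D_\omega=\phi(x(\pi),y(\pi))$. The infimum is attained, because each $D_\omega$ is the squared norm of an affine function of $(\zeta,\eta,\alpha)$. □

With enough periods we can also give exact optimal designs. Like those of Cheng and Wu (1980) and Majumdar (1988), they make direct effects orthogonal to carryover effects.

THEOREM 5. *Assume (L1), (L2) or (L3). Let $2\le j\le p-t-1$, and suppose that (5.2) holds with $k=p$. If $p^2\,t!$ divides $n$, then copies of the design in Proposition A.3 form an optimal design in $\Omega_{t+1,n,p}$.*

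PROOF. Removing the period and carryover effects from the model cannot decrease $M_d$. By the proof of Theorem 3, every $d$ therefore has $\phi(\bar M_d)\le n\phi(x_j,y_j)$. The design in Proposition A.3 attains this value. □

EXAMPLE 1. Let $t=2$ and $p=5$, and let $\sigma$ be known. Take the sequence $11200$ four times and the sequence $11020$ once. Form all five cyclic shifts of each, and repeat the whole array with $1$ and $2$ interchanged. The resulting design is optimal in the entire class $\Omega_{3,50,5}$ for two-sided intervals at every level $\gamma\ge0.8$, and for one-sided intervals at every level $\gamma\ge0.9$.

To verify this, note that for $l=0,\dots,5$ the pairs $5(x_l,y_l)$ are

$$(12,0),\ (10,2),\ (7,3),\ (5,3),\ (2,2),\ (0,0).$$

So (5.2) holds for $j=2$ if $\phi_y\ge3\phi_x$ at $(x,y)=(7/5,3/5)$.

Write $X_1,X_2=(Z_1/\sqrt y\pm Z_2/\sqrt x)/\sqrt2$. One-sided coverage is the event $Z_1/\sqrt y+|Z_2|/\sqrt x\le\sqrt2\,c$. For two-sided coverage $Z_1$ is replaced by $|Z_1|$. Differentiating the probability gives

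$$\frac{\phi_y}{\phi_x}=\frac xy\cdot\frac{EV}{1-EV},$$

where $V$ has density proportional to $\exp[-c^2\{yv^2+x(1-v)^2\}]$ on $(-\infty,1]$ or on $[0,1]$, respectively. This is a truncated normal density with center $0.7$ and scale $1/(2c)$.

At the stated levels $c\ge1.28\,(\operatorname{Var}X_1)^{1/2}=1.28\sqrt{25/21}$, so the scale is less than $0.36$. With $\Phi$ the standard normal distribution function, in both cases

$$EV\ge0.7-0.36\,\Phi'(5/6)/\Phi(5/6)>0.57>9/16 .$$

Hence $\phi_y/\phi_x>(7/3)(9/7)=3$.

5.3. *Totally balanced designs with few periods.* Let $3\le p\le t+1$. Hedayat and Yang (2005) worked in the class $\Lambda_{t+1,n,p}$ of designs in which the control is equally frequent in all periods and no treatment follows itself. We extend their theorem to two-sided intervals.

LEMMA 3. *For two-sided intervals and $x\ge y>0$, we have $x\phi_x\le(t-1)y\phi_y$.*

PROOF. Let $M(s)=\lambda\exp\{s(I-J_t)\}$, for which $x=\lambda e^s$ and $y=\lambda e^{-(t-1)s}$. The strong (B)-theorem states that the standard normal measure of $e^{sA}K$ is log-concave in $s$, for every symmetric matrix $A$ and every centrally symmetric convex set $K$. So for $\nu=\infty$, $P(c\mathbf 1,M(s))$ is log-concave in $s$.

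By the symmetries of the cube, the gradient of $P(c\mathbf 1,\cdot)$ at $\lambda I$ is a multiple of $I$. As $\operatorname{Tr}(I-J_t)=0$, the derivative in $s$ vanishes at $0$. Hence $P(c\mathbf 1,M(s))$ is nonincreasing for $s\ge0$, for every $c$. Conditioning on $S$ extends this to finite $\nu$. Thus $\phi(M(s))$ is nonincreasing, which is the assertion. □

For $d\in\Lambda_{t+1,n,p}$, let $r$ be the replication of the control and put $\tilde r=(p-1)r/p$. Let $n_u$ and $\tilde n_u$ count the controls on unit $u$ in all periods and in the first $p-1$ periods. Put $\xi_1=\sum n_u^2$, $\xi_2=\sum n_u\tilde n_u$ and $\xi_3=\sum\tilde n_u^2$, and define

$$\Theta_1=\frac{nt(p-1)-t\tilde r-\xi_2}{n(p-1)(pt-t-1)-(pt-t+p-2)\tilde r+\xi_3},\qquad
\Theta_2=\frac{n(p-1)\xi_2}{np(p-1)\tilde r-\tilde r^2-n(p-1)\xi_3},$$

$$x(r,\xi)=\frac{t(p-1)(np-r)-pr+\xi_1-\Theta_1\{nt(p-1)-t\tilde r-\xi_2\}}{t(t-1)p},\qquad
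y(r,\xi)=\frac{pr-\xi_1-\Theta_2\xi_2}{tp}.$$

We use the following results of Hedayat and Yang (2005), from their Lemmas 4–6 with their proofs and from their Appendix.

(H1) The eigenvalues $x$ and $y$ of $\bar M_d$ are at most $x(r,\xi)$ and $y(r,\xi)$.

(H2) For given $r$, the three $\xi_i$ are bounded below by the coordinates of an explicit vector $\xi^*(r)$, given by their (A.13)–(A.15). A totally balanced test-control incomplete crossover design has $\xi=\xi^*(r)$, and its $M_d$ is completely symmetric and attains the bounds in (H1).

(H3) On the segment from $\xi^*(r)$ to $\xi$ we have $x\ge y$ and $0\le\Theta_1\le\frac43\Theta_2$, and the numerator of $\Theta_1$ is nonnegative. If $\tilde r\ge n(p-1)/(t+1)$, then $\Theta_1\le\Theta_2$.

THEOREM 6. *Consider two-sided intervals at any level and with any $\nu$. A totally balanced test-control incomplete crossover design is optimal in $\Lambda_{t+1,n,p}$ if its control replication maximizes $\phi(x(r,\xi^*(r)),y(r,\xi^*(r)))$ over the values of $r$ occurring in the class.*

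PROOF. Let $M_d$ be nonsingular. By Theorem 2, (H1) and (H2), it suffices to show that $\phi(x(r,\xi),y(r,\xi))$ does not decrease as $\xi$ moves along the segment to $\xi^*(r)$. During this motion $y$ does not decrease, so $x\ge y>0$.

Up to positive factors, the derivatives of $\phi$ in $\xi_1,\xi_2,\xi_3$ are

$$\Theta_1^i\,\phi_x-(t-1)\Theta_2^i\,\phi_y,\qquad i=0,1,2.$$

By Lemma 3 they are nonpositive if $x/y\ge\max\{1,(\Theta_1/\Theta_2)^2\}$. For $\tilde r\ge n(p-1)/(t+1)$ this follows from (H3). For smaller $\tilde r$, Proposition A.4 gives $x/y\ge2>(4/3)^2$. □

**6. Discussion and closing remarks.** Theorems 1 and 2 do not depend on the carryover model. They apply to any normal linear model whose error covariance is known up to a scalar, including row–column and regression models. The MV-criterion is a limiting case. For known variance, Bonferroni's inequality shows that $c(M)/\Phi^{-1}(\gamma)$ tends to $\max_j(a_j'M^{-1}a_j)^{1/2}$ as $\gamma\to1$.

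The lower bound on the level cannot be removed for one-sided intervals. Let $t=2$ and

$$M=\begin{pmatrix}1+\varepsilon&-\beta\\-\beta&1-\varepsilon\end{pmatrix},\qquad 0<\varepsilon<1-\beta<1 .$$

The correlation of $X_1$ and $X_2$ is $\beta/\sqrt{1-\varepsilon^2}$ under $M$, and $\beta$ under $\bar M$. As $c\to0$, the confidence coefficient tends to $1/4+(2\pi)^{-1}\arcsin(\text{correlation})$. For every $\gamma\in(1/4,1/2)$ we can therefore choose $\beta,\varepsilon,c$ so that $P(c\mathbf 1,\bar M)<\gamma<P(c\mathbf 1,M)$. Thus the best threshold in (L2) lies between $0.5$ and $0.7$. We conjecture that it is $0.5$, but have not proved this. We have also not proved (4.1) under (L3).

As with the A-criterion, symmetry is fully justified in the approximate theory, while an exact design is shown to be optimal only when it attains one of the bounds. Theorem 6 is confined to $\Lambda_{t+1,n,p}$. The efficiency of its designs in the entire class can be bounded by Theorem 4(ii). Finding the exact optimum for every $n$ remains open.

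## APPENDIX

PROPOSITION A.1. *Let $\varrho\ge0$ be a convex function of the form used in Section 3, and put $u(v)=\Pr\{\varrho(Z+v)\le S\}$. Let $\bar F$ be the survival function of $N(0,1)$ if $\nu=\infty$, and of $\chi_\nu$ otherwise. Then $\bar F^{-1}(u)$ is smooth and convex.*

PROOF. The function $u$ is smooth and takes values in $(0,1)$. Ehrhard's (1983) inequality states that $\Phi^{-1}(\Pr\{Z\in K\})$ is concave under Minkowski combinations of convex sets $K$. Applied to the translates of $\{\varrho\le1\}$, it gives the case $\nu=\infty$.

For finite $\nu$ we use the following case of a theorem of Ishige, Salani and Takatsu (2024). Let $F$ be twice continuously differentiable on $(0,1)$, with $F'>0$ and $F(0+)=-\infty$. Suppose that its inverse $g$ is such that $(\log g')'$ is concave. If $w:\mathbb R^t\to(0,1)$ is such that $F(w)$ is concave, then $v\mapsto F(Ew(Z+v))$ is concave.

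Take $F=-\bar F^{-1}$. Then $g(z)=\bar F(-z)$ for $z<0$, and

$$(\log g')'(z)=(\nu-1)/z-z,$$

which is concave on $(-\infty,0)$. Apply the theorem to $w=\bar F(\sqrt\nu\,\varrho+\varepsilon)$ and let $\varepsilon\downarrow0$. □

PROPOSITION A.2. *Let $f$ and $\bar F$ be the density and the survival function of $N(0,1)$, or of $\chi_\nu$ for an integer $\nu\ge2$. Then $f'(r)\bar F(r)\ge f(r)^2$ whenever $\bar F(r)\ge0.7$ in the first case, or $\bar F(r)\ge0.8$ in the second.*

PROOF. In the normal case put $h=-r$. Then $h>0.52$, so $h\Phi(h)>0.36>\Phi'(h)$, as required. For $\nu=2$ we have $\bar F=e^{-r^2/2}$. The inequality then reduces to $r^2\le1/2$, that is, to $\bar F\ge e^{-1/4}=0.778\ldots$.

Let $k=\nu-1\ge2$. The mode of $f$ is $\sqrt k$, and

$$g(v):=\frac{f(\sqrt k+v)}{f(\sqrt k)}=\exp\left[k\left\{\log\Big(1+\frac v{\sqrt k}\Big)-\frac v{\sqrt k}\right\}-\frac{v^2}2\right].$$

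Put $A=\int_{-\sqrt k}^0g$ and $B=\int_0^\infty g$. For $v\ge0$ we have $e^{-v^2}\le g(v)\le e^{-v^2/2}$, so $0.886\le B\le1.254$. For $v<0$, the series of the logarithm shows that $g(v)$ increases with $k$. Hence

$$A\ge\frac e2\int_0^{\sqrt2}r^2e^{-r^2/2}\,dr>0.72 .$$

Suppose that $\bar F(r)\ge0.8$. Since $4A>B$, we have $h:=\sqrt k-r>0$. Put $C=\int_{-h}^0g$, so that $C\le h$. From $\bar F(r)=(B+C)/(A+B)$ we obtain $C\ge(4A-B)/5$. Moreover,

$$\frac{f'(r)}{f(r)}=\frac kr-r\ge2h\ge2C,\qquad\frac{\bar F(r)}{f(r)}\ge\frac{\bar F(r)}{f(\sqrt k)}=B+C\ge\frac45(A+B).$$

Therefore $f'\bar F/f^2\ge\frac8{25}(4A-B)(A+B)$. This bound is increasing in $A$ and concave in $B$. For $A=0.72$ it exceeds $1.02$ at both $B=0.886$ and $B=1.254$. □

PROPOSITION A.3. *If $2\le j\le p-t-1$, there is a crossover design with $n=p^2\,t!$ units whose information matrix under (2.1) is completely symmetric, with eigenvalues $nx_j$ and $ny_j$ computed for $k=p$.*

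PROOF. Let $N_0=j$. For $1\le i\le t$, let $N_i$ count the integers in $\{1,\dots,p-j\}$ congruent to $i$ modulo $t$. Put

$$R_0=\frac{j(p-j)}p,\qquad R_1=\sum_{i=1}^t\frac{N_i(p-N_i)}p .$$

Clearly $1\le R_0\le j$ and $R_0\le R_1\le p-j$. With $q=p-j-t\ge1$ we have

$$\sum_{i=1}^tN_i^2\le t+2q+q^2\le pq,$$

so $R_1\ge t$. For $v=0,\dots,p-1$, the integers $R_{0v}=\lfloor R_0+v/p\rfloor$ and $R_{1v}=\lfloor R_1+v/p\rfloor$ satisfy the same inequalities. Their averages over $v$ are $R_0$ and $R_1$, because $pR_0$ and $pR_1$ are integers.

For each $v$, arrange $R_{1v}$ runs of test treatments in a circle, labeled $1,2,\dots,t,1,2,\dots$ in order. Label $i$ has between $1$ and $N_i$ runs, so we may give its runs total length $N_i$. Insert $R_{0v}$ runs of the control, of total length $j$, in distinct gaps, one of which is the gap between the last run and the first. The design consists of the $p$ cyclic shifts of these $p$ words, under all $t!$ relabelings.

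Let $T_u$ be the $p\times(t+1)$ incidence matrix of unit $u$. Every treatment is equally frequent in all periods, so $\sum_uQT_u=0$.

Consider $K=\sum_uT_u'QLT_u$. The shifts of one word contribute $(p-1)(A-NN'/p)$, where $N=(N_0,\dots,N_t)'$ and $A_{il}$ counts the positions of the circle at which $i$ follows $l$. Thus $K$ has zero row and column sums, and it is invariant under relabeling.

For word $v$ we have $A_{00}=j-R_{0v}$ and $\sum_{i\ge1}A_{ii}=p-j-R_{1v}$. Their averages over $v$ are $j^2/p$ and $\sum_{i\ge1}N_i^2/p$. So the diagonal of $K$ vanishes. Invariance and the zero sums then force $K=0$.

After eliminating units, the direct effects are therefore orthogonal to the period and carryover effects. Hence $M_d$ is the information matrix of a BTIB design with $n$ even blocks and $j$ controls in each. □

PROPOSITION A.4. *In the proof of Theorem 6, if $\tilde r\le n(p-1)/(t+1)$, then $x(r,\xi)\ge2y(r,\xi)$.*

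PROOF. We have $\xi_1\ge r$ and $\xi_2,\xi_3\ge\tilde r$. The numerator of $\Theta_1$ is thus at most

$$A=nt(p-1)-(t+1)\tilde r,$$

and $A\ge n(p-1)(t-1)$. The denominator of $\Theta_1$ exceeds $A$ by at least

$$n(p-1)\{(p-2)t-1\}-\{(p-2)(t+1)-2\}\tilde r .$$

This is linear in $\tilde r$ and positive at both ends of the stated range. Hence $\Theta_1\le1$.

Since $(p-1)r=p\tilde r$, it follows that $t(t-1)p\,x\ge(p-1)A$ and $tp\,y\le p\tilde r$. Therefore $x/y\ge(t+1)(p-1)/p\ge2$. □
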